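\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\bd}{\mathbf d}
\newcommand{\wh}{^{\mathrm{w.h.}}}
\newcommand{\cusp}{^{\mathrm{cusp}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Borch}{Borch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\den}{den}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Borcherds Products Almost Everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all holomorphic theta blocks built from a given finite set of theta functions are first Fourier--Jacobi coefficients of holomorphic paramodular Borcherds products of the same weight. Theta denominators and all vanishing orders are allowed. In particular, every sufficiently high power of a cuspidal theta block is such a coefficient. The proof combines a summation formula in weight $5/2$, uniform in the level, with rounding in a lattice of Jacobi forms. We also give a holomorphic theta block no power of which is the leading coefficient of a holomorphic Borcherds product of any level.
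\end{abstract}
\maketitle

\section{Introduction}

This article constructs holomorphic paramodular Borcherds products with prescribed weight, level and leading Fourier--Jacobi coefficient. The leading coefficient of a Borcherds product is a theta block
\[
\phi=\eta^{f(0)}\prod_{d\in\N}(\vartheta_d/\eta)^{f(d)},
\]
and we say that $\phi$ \emph{leads} the product. If the product is holomorphic, then $\phi$ is a holomorphic Jacobi form of the same weight \cite{GN,GSZ}. Our subject is the converse.

The Borcherds Products Everywhere Theorem of Gritsenko, Poor and Yuen \cite{GPY} starts from a theta block $\phi\in J_{k,t}$ without theta denominator, so that $f\ge0$ on $\N$. If $\phi$ has order $v$ in $q$, then $(-1)^v(\phi|V_2)/\phi$ lifts to a holomorphic product of level $t$. For $v=1$ this product has weight $k$ and is led by $\phi$. For $v>1$ the weight is not controlled: blocks of weights $22$ and $34$ in \cite{GPY} give products of weights $475$ and $25228$.

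We remove both restrictions, on the denominator and on $v$, for blocks of large index that are not too close to being noncuspidal. The function $\ord(\phi;x)$, recalled in \S3, is positive exactly when $\phi$ is a cusp form. Theorem~\ref{main} is a more precise form of the following statement.

\begin{thm}\label{intro}
Given $L\in\N$ and $\varepsilon>0$, there is an $N_0$ with the following property. Let $k,t\in\N$ and let $\phi\in J_{k,t}$ be a theta block in $\eta,\vartheta_1,\dots,\vartheta_L$, with or without theta denominator and of any order in $q$. Suppose that $\ord(\phi;x)\ge\varepsilon k$ for all $x$. Then for every divisor $N\ge N_0$ of $t$, the block $\phi$ leads a holomorphic Borcherds product in $M_k(K(N))$. The product may be chosen symmetric or antisymmetric.
\end{thm}

\begin{cor}\label{density}
Fix $L$ and order by weight the theta blocks in $\eta,\vartheta_1,\dots,\vartheta_L$ that are holomorphic Jacobi forms with trivial character. Those $\phi\in J_{k,t}$ that are the first Fourier--Jacobi coefficient of a holomorphic Borcherds product in $M_k(K(t))$ have density one.
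\end{cor}

For fixed $L$, the case $v=1$ of \cite{GPY} accounts for only finitely many of these blocks. For the powers of a single block we obtain an equivalence.

\begin{cor}\label{iff}
Let $\phi$ be a theta block of weight $k$, order $v\in\Z$ and index $t\in\N$. The following are equivalent.
\begin{enumerate}
\item $\phi$ is a Jacobi cusp form.
\item For all large $N$ and all $j\in\N$ with $N\mid jt$, the block $\phi^j$ leads a holomorphic Borcherds product in $M_{jk}(K(N))$.
\item For some $N$ prime to $t$, some power of $\phi$ is the leading Fourier--Jacobi coefficient of a holomorphic form on $K(N)$.
\end{enumerate}
\end{cor}

One might hope that holomorphy of $\phi$ would suffice if both the power and the level were left free. This is false.

\begin{thm}\label{counter}
There is a theta block without theta denominator that is a holomorphic Jacobi form, but no power of which leads a holomorphic paramodular Borcherds product of any level.
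\end{thm}

Much of the work following \cite{GPY} concerns $v=1$. The conjecture made there, that the product is then the Gritsenko lift of $\phi$, was proved by Wang and Williams \cite{WW}, after special cases in \cite{GW,DW}. Antisymmetric families of small weight were constructed in \cite{GPY2}. Poor, Shurman and Yuen \cite{PSY} determined when $(\phi|V_2)/\phi$ is weakly holomorphic in the presence of a denominator, with no assertion about holomorphy of the product. They also gave an algorithm that finds the cuspidal products of one given weight and level. Bruinier \cite{Br} constructed products supported on a prescribed infinite set of divisors, without prescribing the leading coefficient. We know of no earlier general existence theorem of the kind above.

Our theorem is not constructive and we have not computed $N_0$, so it does not replace the explicit formula of \cite{GPY}. The proof first solves the problem over $\R$. It uses the obstruction theory of Borcherds \cite{B} and cones of coefficient functionals, as studied by Bruinier and M\"oller \cite{BM}. The sieve in \S4 was suggested by Zagier's sums of quadratic polynomials \cite{Z}. We then round to an integral solution, using the forms of \cite{GPY} and M\"uller's solution of the basis problem \cite{M}.

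\section{Examples}

\textbf{Large vanishing order.} The block $\phi=\eta^{-6}\vartheta_1^3\vartheta_2^3\vartheta_3^2\vartheta_4\vartheta_5$ spans $J_{2,37}\cusp$. For all large $j$, its power $\phi^j$, of order $j$, is the first Fourier--Jacobi coefficient of both a symmetric and an antisymmetric Borcherds product in $M_{2j}(K(37j))$.

\smallskip
\textbf{A theta denominator.} The block $\phi=\eta^{24}\vartheta_2^2/\vartheta_1^2\in J_{12,3}$ has $\ord(\phi;x)\ge3/4$. By \cite[Theorem 4.2]{PSY}, the quotient $(\phi^j|V_2)/\phi^j$ is never weakly holomorphic. Nevertheless $\phi^j$ leads a Borcherds product in $M_{12j}(K(3j))$ for all large $j$.

\smallskip
\textbf{An exception.} At level one, the form whose divisor is a single Humbert surface has weight $5$ for discriminant one and weight at least $24$ otherwise \cite[Chapter IX]{vdG}. So no holomorphic Borcherds product of level one has weight $22$, and $\eta^{42}\vartheta_1^2\in J_{22,1}\cusp$ leads none. Thus some largeness hypothesis is needed even for cusp forms.

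\section{Jacobi forms, theta blocks and Borcherds products}

We use the notation of \cite{GPY}, with $e(z)=e^{2\pi iz}$, $q=e(\tau)$, $\zeta=e(z)$ and $\xi=e(\omega)$. Extend the exponents $f$ of a theta block to an even function on $\Z$, and put $\|f\|=\sum_{d\in\Z}|f(d)|$. The weight, order and index are
\[
k=\tfrac12f(0),\qquad v=\tfrac1{24}\sum_{d\in\Z}f(d),\qquad t=\tfrac12\sum_{d\in\N}d^2f(d).
\]
The block has no poles exactly when $\nu(d)=\sum_{\lambda\in\N}f(\lambda d)\ge0$ for all $d\in\N$.

For a weakly holomorphic Jacobi form $\phi$ of index $t$, let $\ord(\phi;x)$ be the minimum of $n+rx+tx^2$ over the support of $\phi$. This function is additive on products. It is nonnegative exactly for holomorphic Jacobi forms, and positive exactly for cusp forms. For a theta block, the formula of \cite{GSZ} reads
\begin{equation}\label{ordf}
\ord(\phi;x)=\frac1{4\pi^2}\sum_{m\in\N}\frac1{m^2}\sum_{d\in\Z}f(d)e(mdx).
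\end{equation}
If this is nonnegative, its Fourier coefficients are bounded by its mean $k/12$. M\"obius inversion then gives
\begin{equation}\label{fbound}
|f(d)|\le6k.
\end{equation}

Fix a level $N$. To $(n,r)\in\Z^2$ attach
\[
Q(u)=n+ru+Nu^2,\qquad \delta=\delta(n,r)=r^2/4N-n.
\]
A \emph{class} $\iota$ is an orbit of pairs with $\delta\ge0$ under $Q(u)\mapsto Q(u+1)$. It is determined by $\delta$ and $r\bmod 2N$. Put $\lambda\iota=(\lambda^2n,\lambda r)$. A class is \emph{visible} if it contains a pair $(0,d)$, and \emph{hidden} otherwise. The singular coefficients $c(n,r)$ of $\psi\in J_{0,N}\wh$ form a finitely supported function $c$ on classes, even in $r$, which determines $\psi$. We call a function $c$ on classes \emph{effective} if
\[
\mult(\iota)=\sum_{\lambda\in\N}c(\lambda\iota)\ge0\quad\text{whenever }\delta>0 .
\]

\begin{thm}[\cite{GN}; see {\cite[Theorem 3.3, Proposition 3.4]{GPY}}]\label{GNthm}
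Let $\psi\in J_{0,N}\wh$ have integral singular coefficients, and let $\phi$ be the theta block with $f(d)=c(0,d)$. Put
\[
D_0=\sum_{n\in\N}\sigma_0(n)c(-n,0),\qquad D_1=\sum_{n\in\N,\,r\in\Z}\sigma_1(n)c(-n,r).
\]
Then $t=N(v-D_1)$, and
\[
\Borch(\psi)=\phi\,\xi^t\exp\Bigl(-\sum_{m\in\N}(\psi|V_m)\xi^{mN}\Bigr)
\]
continues to a meromorphic paramodular form of weight $k$ and level $N$. It is holomorphic exactly when $c$ is effective. If $v\in\Z$, its character on $K(N)$ is trivial, and it is symmetric for even $D_0$ and antisymmetric for odd $D_0$.
\end{thm}

Let $\cM$ be the real vector space of holomorphic modular forms of weight $5/2$ with real coefficients for the Weil representation of $\langle2N\rangle$. Its elements are vectors $g=(g_r)_{r\bmod2N}$ with $g_{-r}=g_r$ and $g_r=\sum_na(n,r)q^{\delta(n,r)}$, where $a(n,r)=0$ if $\delta<0$. For $\gamma=\left(\begin{smallmatrix}\bar\alpha&*\\ \ell&\alpha\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with $\ell>0$, Shintani's formula \cite[Proposition 1.6]{Sh} gives
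\begin{equation}\label{shin}
g_J(\gamma\tau)=(\ell\tau+\alpha)^2\sqrt{\frac{\ell\tau+\alpha}{2N\ell i}}
\sum_{s\bmod2N\ell}e\Bigl(\frac{\bar\alpha J^2-2Js+\alpha s^2}{4N\ell}\Bigr)g_s(\tau).
\end{equation}
(The exponential is invariant under $(J,s)\mapsto(J+2N\alpha,s+2N)$. This converts the usual sum over lifts of $J$ into the sum over $s$.)

\begin{thm}[{\cite[Theorem 3.1]{B}}]\label{obs}
A finitely supported even real function $c$ on classes is the singular part of a real $\psi\in J_{0,N}\wh$ if and only if $\langle c,g\rangle=\sum_\iota c(\iota)a(\iota)$ vanishes for all $g\in\cM$.
\end{thm}

\section{The obstruction space}

Implied constants in this section are independent of $N$ and $g$. Define
\[
\|g\|=\sup_{r,\tau}\ \min(1,\IM\tau)^{5/2}|g_r(\tau)|.
\]
By the maximum principle we may restrict to $\IM\tau\le1$.

\begin{lm}\label{norms}
The norm $\|g\|$ is finite, and there is an absolute constant $X_0$ such that
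\begin{enumerate}
\item $\sum_{\delta\le T}a(\iota)^2\ll(1+T)^5\sum_{\delta\le X_0}a(\iota)^2$ for all $T\ge0$,
\item $|a(\iota)|\ll(1+\delta)^{5/2}\|g\|$,
\item $\|g\|\ll N^{-1/2}\sum_{\delta\le X_0}|a(\iota)|$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $\tau=u+iy$ and $H=\sum a(\iota)^2e^{-2\pi\delta}$. For $y\ge\sqrt3/2$, Cauchy's inequality gives $\sum_r|g_r(\tau)|^2\ll H$. The Weil representation is unitary, so $\sum_r|g_r(\tau)|^2\ll y^{-5}H$ for $y\le1$. Thus $\|g\|$ is finite, and Parseval's identity at $y=1/(1+T)$ gives $\sum_{\delta\le T}a(\iota)^2\ll(1+T)^5H$. So for large $X_0$ the terms with $\delta>X_0$ make up at most half of $H$. This proves (1). For (2), integrate along $y=1/(1+\delta)$.

For (3), let $y\le1$. By Dirichlet's theorem choose $\gamma$ with $1\le\ell\le y^{-1/2}$ and $|\ell u-\bar\alpha|\le y^{1/2}$. Then $\tau_0=\gamma^{-1}\tau$ satisfies $\IM\tau_0\ge1/2$ and $|\ell\tau_0+\alpha|\le1/(\ell y)$. By \eqref{shin},
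\[
G(z)=(\ell z+\alpha)^{-5/2}g_J(\gamma z)=\sum_\iota\rho(\iota)a(\iota)e(\delta z),\qquad|\rho(\iota)|\le\sqrt{\ell/2N}.
\]
Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Write
\[
\chi(\delta-X_0)e^{-\pi\delta/2}=\int\kappa(s)e(\delta s)\,ds,\qquad \kappa(s)\ll e^{-\pi X_0/2}(1+|s|)^{-10}.
\]
Split $G(\tau_0)$ using the weights $1-\chi(\delta-X_0)$ and $\chi(\delta-X_0)$. The first part contributes at most $y^{-5/2}N^{-1/2}\sum_{\delta\le X_0}|a(\iota)|$ to $|g_J(\tau)|$. The second part equals $\int\kappa(s)G(z)\,ds$ with $z=\tau_0+s-i/4$. The ratio $|\ell z+\alpha|/|\ell\tau_0+\alpha|$ and its inverse are $O(1+|s|)$, so $\IM\gamma z\gg y(1+|s|)^{-2}$. Hence
\[
|\ell\tau_0+\alpha|^{5/2}|G(z)|\ll(1+|s|)^{15/2}y^{-5/2}\|g\|.
\]
The second part therefore contributes $O(e^{-\pi X_0/2}y^{-5/2}\|g\|)$. Take the supremum over $J$ and $\tau$, and choose $X_0$ large enough to absorb this term.
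\end{proof}

For $W\in C_c^\infty(\R)$, define $W^*$ on $[0,\infty)$ by letting $W^*(|x|^2/2)$ be the Fourier transform of $W(|x|^2/2)$ on $\R^5$.

\begin{lm}\label{voronoi}
For $J\in\Z$ and $\alpha\bar\alpha\equiv1\bmod\ell$,
\begin{multline*}
\frac1{\sqrt{2N}}\sum_{s\bmod2N\ell}\ \sum_na(n,s)W(\delta(n,s))\,e\Bigl(\frac{\alpha n}\ell+\frac{Js}{2N\ell}\Bigr)\\
=-\frac1{\ell^2}\sum_na(n,J)\,e\Bigl(\frac{-\bar\alpha n}\ell\Bigr)W^*\Bigl(\frac{\delta(n,J)}{\ell^2}\Bigr).
\end{multline*}
\end{lm}

\begin{proof}
For $W(\delta)=e(\delta z)$ with $\IM z>0$, we have $W^*(\delta)=(z/i)^{-5/2}e(-\delta/z)$. The identity is then \eqref{shin} for $g_{-J}=g_J$ at $\tau=z-\alpha/\ell$. In general write $W(\delta)=\int\kappa(u)e(\delta(u+i))\,du$ with $\kappa$ a Schwartz function. Lemma~\ref{norms}(2) justifies integration term by term.
\end{proof}

Fix $W\ge0$, supported in $(-1,1)$ and positive on $[0,1/2]$, with $W^*(0)=1$. Put $W_y(\delta)=y^{5/2}W(y\delta)$, so that $W_y^*(\delta)=W^*(\delta/y)$. For a function $\Phi$ on classes, set
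\[
\cL_y(\Phi)=\frac1{\sqrt{2N}}\sum_\iota a(\iota)\Phi(\iota)W_y(\delta).
\]

We now sieve out the visible classes. If a prime $p$ does not divide $n$, then each nonzero $u\bmod p$ is a root of $Q$ for exactly one $r\bmod p$, and $u=0$ is never a root. Therefore:
\begin{equation}\label{rootless}
\text{if $p\nmid n$, then $Q$ has no root mod $p$ for some $r\bmod p$.}
\end{equation}
Let $w_p(n,r)$ be the indicator function of ``$Q$ has no root mod $p$'', scaled to have mean one on $(\Z/p)^2$. For squarefree $M$ put $w_M=\prod_{p\mid M}w_p$. This is a nonnegative function on classes, and for $M>1$ it vanishes on the visible ones.

Let $\cB$ be the group $\gcd(M,N)^{-1}\Z/\Z$, and let $\den b$ denote the denominator of $b\in\cB$. Write $[j,b]$ for the class with $\delta=j^2/4N$ and $r\equiv j+2Nb$. It exists when $jb+Nb^2\in\Z$; terms involving a nonexistent class are omitted. If $M^4j^2\le N$ and $b\ne0$, then $j+2Nb\not\equiv\pm j\bmod2N$, so $[j,b]$ is hidden.

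\begin{lm}\label{sieve}
For $0<y\le1$ and $M^4j^2\le N$,
\[
\cL_y\Bigl(w_M\,e\Bigl(\frac{jr}{2N}\Bigr)\Bigr)
=-\sum_{\ell\mid M}\frac{\mu(\ell)}{\ell^2}\sum_{\substack{b\in\cB\\(\den b,\ell)=1}}a[\ell j,b]
+O_M\Bigl(\Bigl(y^{10}+\frac{j^2}{Ny}\Bigr)\|g\|\Bigr).
\]
\end{lm}

\begin{proof}
The Fourier expansion of $w_M$ is
\[
w_M(n,s)=\sum_{\ell\mid M}\ \sum_{\alpha\in(\Z/\ell)^\times}\ \sum_{\beta\bmod\ell}\ \sum_{b\in\frac\ell M\Z/\Z}
\hat w_\ell(\alpha,\beta)\,\omega(b)\,e\Bigl(\frac{\alpha n+\beta s}\ell+bs\Bigr),
\]
where $\omega$ is the Fourier transform of the average of $w_{M/\ell}$ over $n$. The average of $w_p$ over $n$ is constant if $p\nmid2N$. If $p\mid N$, it is $p$ times the indicator of $p\mid s$. So $\omega(b)=0$ unless $2Nb\in\Z$, and $\omega(b)=1$ if $Nb\in\Z$.

Write the sum over classes as $M^{-1}\sum_{s\bmod2NM}\sum_n$. Apply Lemma~\ref{voronoi} to each character, with $B=\beta+\ell b$ and $J=\ell j+2NB$. The character contributes $\hat w_\ell(\alpha,\beta)\omega(b)$ times
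\[
-\ell^{-3}\sum_na(n,J)\,e(-\bar\alpha n/\ell)\,W^*\bigl(\delta(n,J)/\ell^2y\bigr).
\]
Here
\[
\delta(n,J)=(\ell j)^2/4N+(\ell jB+NB^2-n).
\]
The first summand is less than $M^{-2}$ and the bracket lies in $M^{-2}\Z$. So the bracket is nonnegative in every nonzero term. The terms where it is positive contribute $O_M(y^{10}\|g\|)$.

The bracket vanishes only for
\[
n=\ell j\beta+N\beta^2+\ell\beta(2Nb)+\ell^2(jb+Nb^2).
\]
This is an integer exactly when $jb+Nb^2$ is, which forces $Nb\in\Z$. In that case $n\equiv N\beta^2\bmod\ell$, the class of $(n,J)$ is $[\ell j,\ell b]$, and the value of $W^*$ is $1+O(j^2/Ny)$. Finally, substituting $\beta=\alpha u$ gives
\[
\sum_{\alpha,\beta}\hat w_\ell(\alpha,\beta)\,e\Bigl(\frac{-\bar\alpha N\beta^2}\ell\Bigr)
=\frac1{\ell^2}\sum_{n,s,u\bmod\ell}w_\ell(n,s)\sum_\alpha e\Bigl(\frac{-\alpha Q(u)}\ell\Bigr)=\ell\mu(\ell),
\]
because $Q(u)$ is a unit mod $\ell$ on the support of $w_\ell$. As $b\mapsto\ell b$ permutes the relevant $b$, the lemma follows.
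\end{proof}

Let $\cC(X)$ be the cone of all $g\in\cM$ such that $a(\iota)\ge0$ for every hidden class with $\delta<X$. On this cone the constant term controls the whole form.

\begin{prop}\label{control}
There is an absolute constant $X_1$ such that $\|g\|\le-X_1a(0,0)$ for all $N\ge X_1$ and all $g\in\cC(X_1)$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of forms $g\in\cC(X)$ with $N,X\to\infty$, $\|g\|=1$ and $\liminf a(0,0)\ge0$. Limits below are taken along this sequence, and Lemma~\ref{norms}(2) is used freely.

\emph{Step 1.} Lemma~\ref{sieve} with $M=p$ and $j=0$ gives $\limsup\cL_y(w_p)\ll_py^{10}$. The terms of $\cL_y(w_p)$ are eventually nonnegative, and $W_y\gg y^{5/2}$ on $[0,1/2y]$. Since $y$ is arbitrarily small,
\[
N^{-1/2}\sum_{\delta\le T,\ w_p(\iota)>0}|a(\iota)|\to0\qquad\text{for each $p$ and $T$.}
\]
Fix $n\ne0$, $R>0$ and a finite set $S$ of primes not dividing $n$. By \eqref{rootless}, the $r$ with $w_p(n,r)=0$ for all $p\in S$ have proportion at most $\prod_{p\in S}(1-1/p)+o(1)$ in $|r|\le R\sqrt N$. The product can be made arbitrarily small. Hence
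\begin{equation}\label{rows}
N^{-1/2}\sum_{|r|\le R\sqrt N}|a(n,r)|\to0\qquad(n\ne0).
\end{equation}

\emph{Step 2.} The functions $\rho\mapsto a(0,\lfloor\rho\sqrt{2N}\rfloor)$ are $O((1+|\rho|)^5)$. After passing to a subsequence they converge weakly to a function $A$. For a Schwartz function $h$, formula \eqref{shin} and Poisson summation give
\[
\sum_{r\in\Z}h(r/\sqrt{2N})\,g_r(i/y)=-y^{5/2}\sum_{r\in\Z}\hat h(r/\sqrt{2N})\,g_r(iy).
\]
Divide by $\sqrt{2N}$ and take the limit. By \eqref{rows}, only $n=0$ survives. Thus $U=y^{-5/2}A(\rho)e^{-\pi\rho^2/y}$ is the Fourier transform of $-A(\rho)e^{-\pi y\rho^2}$. It follows that $A$ is smooth and that $4\pi\partial_yU=\partial_\rho^2U$. Written out, this equation is
\[
A''/4\pi+(2A-\rho A')/y=0\qquad\text{for all }y>0.
\]
So $A''=0$ and $\rho A'=2A$, whence $A=0$.

\emph{Step 3.} Lemma~\ref{voronoi} gives $\cL_y(1)=-a(0,0)+O(y^{10})$. The visible part of $\cL_y(1)$ tends to zero because $A=0$. Arguing as in Step 1, we obtain
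\begin{equation}\label{hidden}
N^{-1/2}\sum_{\iota\text{ hidden},\ \delta\le T}|a(\iota)|\to0\qquad\text{for each }T.
\end{equation}

\emph{Step 4.} Fix $y$ so large that $W_y^*\ge1/2$ on $[0,X_0]$. Apply Lemma~\ref{voronoi} to $W_y$ with $\ell=1$ and $J=\lfloor\rho\sqrt{2N}\rfloor$. For each $\rho$ the left side tends to zero, by \eqref{hidden} and $A=0$. The right side is bounded, so it tends to zero in $L^1_{\rm loc}(d\rho)$. Its terms with $n\ne0$ do so too, by \eqref{rows}. Hence so does its term with $n=0$, and \eqref{hidden} also holds for the visible classes with $\delta\le X_0$. Lemma~\ref{norms}(3) now gives $\|g\|\to0$, a contradiction.
\end{proof}

\begin{lm}\label{mass}
For an integer $X\ge X_0+1$ and $g\in\cC(X)$,
\[
\sum_{\iota\text{ hidden},\ \delta<X}a(\iota)\ll_XN^{0.741}\|g\|.
\]
\end{lm}

\begin{proof}
For $0<s\le1$, take a smooth $W_0\ge0$ equal to $1$ on $[0,X-s]$ and to $0$ on $[X,\infty)$, with $W_0^*(\delta)\ll_Xs^{-10}(1+\delta)^{-5}$. There are $O_X(\sqrt N)$ visible classes with $\delta<X$. So Lemma~\ref{voronoi} with $\ell=1$ and $J=0$ gives
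\begin{equation}\label{bulk}
\sum_{\delta\le X-s}|a(\iota)|\ll_Xs^{-10}N^{1/2}\|g\|.
\end{equation}
With $s=1$ and Lemma~\ref{norms}(1),(2), this yields $\sum_{\delta<X}a(\iota)^2\ll_XN^{1/2}\|g\|^2$.

Now take $s=N^{-1/50}$. A class with $X-s<\delta<X$ gives a solution of $r^2\equiv-D\bmod4N$ with $0<D<4Ns$. Each such congruence has $O(N^{0.001}\gcd(D,4N))$ solutions, so there are $O(sN^{1.002})$ such classes. By Cauchy's inequality they contribute $O_X(N^{0.741}\|g\|)$. By \eqref{bulk}, the other classes contribute $O_X(N^{0.7}\|g\|)$.
\end{proof}

\section{Integral Jacobi forms}

Fix an integer $X\ge3$. In this section $N$ is large in terms of $X$, and implied constants depend only on $X$. Let $\cW$ be the space of real $\psi\in J_{0,N}\wh$ supported on $\delta<X$. Thus $\Delta^X\cW$ is the space of real cusp forms of weight $12X$ and index $N$. Let $\cW_0\subset\cW$ be the subspace with zero $q^0$-term. The notation $\cW(\Z)$, $\cW_0(\Z)$ indicates integral coefficients. Define the \emph{size}
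\[
|\psi|=N^{-1/4}\Bigl(\sum_\iota c(\iota)^2\Bigr)^{1/2}+\sum_{d\in\Z}|c(0,d)|.
\]

Our building blocks have the shape
\begin{equation}\label{shape}
\eta^{-h}\sum_{x\in\Gamma}\epsilon(x)q^{x\cdot x/2}\zeta^{x\cdot\bd},\qquad \bd\cdot\bd=2N,\quad h\le24X,\quad|\epsilon(x)|\le1,
\end{equation}
where the points of $\Gamma\subset\R^h$ are at mutual distance at least one. Every such form has size $O(1)$. Indeed, only points within $\sqrt{2X}$ of the line $\R\bd$ contribute to the singular part. There are $O(1)$ of these for each value of $x\cdot\bd$, and $O(\sqrt N)$ with $0\le x\cdot\bd<2N$. Only points with $x\cdot x\le2X$ contribute to the $q^0$-term.

For an even unimodular lattice $\Gamma$ and $\bd\in\Gamma$, write $\Theta_{\Gamma,\bd}$ for the sum in \eqref{shape} with $\epsilon=1$. The Leech lattice has a vector of norm $2N$, which gives the form (see \cite{G})
\[
\psi_\Lambda=\Theta_{\rm Leech,\bd}/\Delta=q^{-1}+24+O(q).
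\]
Next let $\bd\in\Z_{\ge0}^{12}$ have even positive norm and at least one zero entry. Let $\psi_\bd=-(\phi|V_2)/\phi$, where $\phi$ is the theta block of order one whose theta factors are the $\vartheta_{d_i}$ with $d_i\ne0$. By \cite[Proposition 6.1, Corollary 6.2]{GPY} and the triple product formula, this is an integral weak Jacobi form of index $\bd\cdot\bd/2$, and
\[
\psi_\bd=\eta^{-12}\Bigl(\sum_{\substack{x\in\Z^{12}\\x\cdot x\text{ odd}}}-\ \frac12\sum_{x\in(\Z+1/2)^{12}}\Bigr)q^{x\cdot x/2}\zeta^{x\cdot\bd}
=\sum_{i=1}^{12}(\zeta^{d_i}+\zeta^{-d_i})+O(q).
\]

We use the following case of M\"uller's theorem \cite{M}. Let $\mathcal D$ be a discriminant form of even signature. Let $m>6$ be congruent to its signature mod $8$, and suppose that all $p$-ranks of $\mathcal D$ are less than $m-2$. Then every cusp form of weight $m/2$ for the Weil representation of $\mathcal D$ is a linear combination of theta series of even positive definite lattices of rank $m$, with their discriminant forms identified with $\mathcal D$ in all possible ways.

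\begin{lm}\label{span}
The space $\cW$ is spanned by integral forms of size $O(1)$.
\end{lm}

\begin{proof}
Put $\kappa=12X$. Since $E_4$ and $E_6$ have no common zero, the map $(\phi_1,\phi_2)\mapsto E_4\phi_1+E_6\phi_2$ from $J\cusp_{\kappa-4,N}\oplus J\cusp_{\kappa-6,N}$ to $J\cusp_{\kappa,N}$ has kernel isomorphic to $J\cusp_{\kappa-10,N}$. In even weights at least four, the dimension is a linear function of the weight plus functions of periods $4$ and $6$ \cite[\S\S9--10]{EZ}. So the map is onto.

Each element of $J\cusp_{\kappa,N}$ is therefore the restriction to $z'=0$ of a cusp form
\[
E_{4,1}(\tau,z')\phi_1(\tau,z)+E_{6,1}(\tau,z')\phi_2(\tau,z)
\]
of lattice index $\langle2N\rangle\oplus\langle2\rangle$. Apply M\"uller's theorem with $m=2\kappa-2$ to its theta decomposition, and glue each resulting lattice to $\langle2N\rangle\oplus\langle2\rangle$. After restriction we obtain a linear combination of series $\Theta_{\Gamma,\bd}$, with $\Gamma$ of rank $24X$ and $\bd$ primitive.

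The coefficients of this combination sum to zero, because the constant term vanishes. The singular part of each $\Theta_{\Gamma,\bd}$ comes from $\Z\bd$, so differences of these series are cusp forms. Thus the differences, divided by $\Delta^X$, span $\cW$.
\end{proof}

Let $D$ be the largest integer with $D^2<4NX$. Put $\pi(\psi)=\sum_{d\in\N}c(0,d)[d]$, a formal sum. Let $\mathcal F$ be the group of integral sums $F=\sum_{0<d<D}F_d[d]$ for which $t(F)=\frac12\sum d^2F_d$ is divisible by $N$.

\begin{lm}\label{section}
There is a homomorphism $\sigma:\mathcal F\to\cW(\Z)$, whose values are weak Jacobi forms, with $\pi\sigma=\mathrm{id}$ and $|\sigma(F)|\ll\log N\sum|F_d|$.
\end{lm}

\begin{proof}
We reduce $F$ to zero by linear steps, each of which subtracts $\pi$ of an integral weak form.

\emph{Large $d$.} Let $\sqrt N<d<D$, and let $n$ be least with $2nN\ge d^2+2d$. Then $n\le2X$ and $nN\le d^2+2d$. Split $d=d_1+\dots+d_n$ into parts differing by at most one. Choose integers $N_i$ with sum $N$ so that the numbers $e_i=2N_i-d_i^2$ differ by at most two. Then $1\le e_i\le d_i^2+O(d)$. Halving $e_i-1$ and using the four squares theorem, write $e_i-1$ as a sum of eight squares of integers in $[0,\frac34d_i]$. Let $\bd_i$ consist of $d_i$, $1$, these eight integers and two zeros.

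The product $\beta_d=\prod_i\psi_{\bd_i}$ has index $N$ and shape \eqref{shape}. No point $x$ in the sum defining $\psi_{\bd_i}$ lies on $\R\bd_i$, so $\beta_d$ is supported on $\delta<n/2\le X$. Moreover $\pi(\beta_d)-[d]$ involves only $[d']$ with $d'\le d-\sqrt N/(9X)$. We have $\pi(\beta_d)\in\mathcal F$ by Theorem~\ref{GNthm}, since $\beta_d$ has $v=24^{n-1}$. After $O(1)$ rounds of subtracting $\sum_{d>\sqrt N}F_d\,\pi(\beta_d)$, the sum $F$ is supported on $d\le\sqrt N$, and $\sum|F_d|$ has grown by a bounded factor.

\emph{The index.} Let $\bd$ consist of two representations of $N$ by four squares, and four zeros. Subtracting $(t(F)/N)\pi(\psi_\bd)$ makes $t(F)=0$.

\emph{Small $d$.} Put $[0]=0$. Suppose that $\mathbf a,\mathbf b\in\Z_{\ge0}^5$ have the same norm, at most $N$. Complete both to norm $2N$ with the same four integers and three zeros. This exhibits $\sum[a_i]-\sum[b_i]$ as $\pi$ of a difference of two forms $\psi_\bd$. Call such an element a move.

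Write $d^2=\sum n_i4^i$ in base four. Remove the powers of four one at a time, and represent each remainder by four squares. This shows that $[d]-\sum n_i[2^i]$ is a sum of $O(\log N)$ moves. We thus reduce to $F=\sum_{i\le I}F'_i[2^i]$ with $4^I\le N$ and $\sum4^iF'_i=0$, where $\sum|F'_i|$ is at most $O(\log N)$ times the original $\sum|F_d|$. Finally,
\[
F=\sum_{i<I}\gamma_i\bigl([2^{i+1}]-4[2^i]\bigr),\qquad
\gamma_i=-\sum_{h\le i}4^{h-i-1}F'_h=\sum_{h>i}4^{h-i-1}F'_h .
\]
The $\gamma_i$ are integers with $\sum|\gamma_i|\le\sum|F'_i|$, and each bracket is a move.
\end{proof}

\begin{cor}\label{start}
Let $f:\Z\to\Z$ be even and supported on $d^2\le8N$, with $v\in\Z$ and $t\in N\Z$. Then some $\psi_1\in\cW(\Z)$ has $q^0$-term $\sum f(d)\zeta^d$.
\end{cor}

\begin{proof}
The weak form $\sigma(\sum_{d\in\N}f(d)[d])$ has $\frac1{24}\sum_dc(0,d)=t/N\in\Z$, by Theorem~\ref{GNthm}. So its constant term is congruent to $f(0)$ mod $24$. Add a multiple of $\psi_\Lambda$.
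\end{proof}

\begin{prop}\label{round}
For every $\psi\in\cW_0$ there is a $\psi'\in2\cW_0(\Z)$ such that all singular coefficients of $\psi-\psi'$ are $O(N^{1/4}\log^3N)$.
\end{prop}

\begin{proof}
If vectors $b$ span a space, and $\lambda$ is a linear form with $\lambda(b_0)\ne0$, then the vectors $\lambda(b_0)b-\lambda(b)b_0$ span $\ker\lambda$. Apply this to the spanning set of Lemma~\ref{span} with $\lambda=c(0,D)$, unless $\lambda=0$. After multiplication by $24$, each resulting $b$ has $\pi(b)\in\mathcal F$, by Theorem~\ref{GNthm}. The forms $b-\sigma\pi(b)$ span $\ker\pi$ and have size $O(\log N)$. Apply the first remark again with $\lambda=c(0,0)$. We obtain a basis $b_1,\dots,b_h$ of $\cW_0$ in $2\cW_0(\Z)$ whose singular parts have Euclidean length at most $R\ll N^{1/4}\log^2N$.

We now use Babai's nearest plane method \cite{Ba} with randomized rounding. Let $b_i^*$ be the Gram--Schmidt vectors. For $i=h,\dots,1$, let $\theta_i$ be the $b_i^*$-coordinate of the current remainder of $\psi$. Subtract $\lfloor\theta_i\rfloor b_i$ or $\lceil\theta_i\rceil b_i$ at random, so that the expected multiple is $\theta_i$. The final remainder is $\sum\xi_ib_i^*$, where the $\xi_i\in[-1,1]$ are martingale differences.

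For each class $\iota$, Bessel's inequality gives $\sum_ib_i^*(\iota)^2\le R^2$. By Azuma's inequality, the remainder exceeds $TR$ in absolute value at $\iota$ with probability at most $2e^{-T^2/2}$. There are $2NX$ classes with $\delta<X$, so $T=\log N$ works for all of them at once.
\end{proof}

\section{Proof of the main theorem}

\begin{thm}[Borcherds Products Almost Everywhere]\label{main}
For each $\varepsilon>0$ there is a constant $C$ with the following property. Let $\phi\in J_{k,t}$ be a theta block whose exponents $f$ are supported in $[-L,L]$, where $L\in\N$. Let $N$ divide $t$, and suppose that
\[
N\ge CL^2,\qquad\|f\|\ge N^{0.995},\qquad\ord(\phi;x)\ge\varepsilon\|f\|\ \text{ for all }x.
\]
Then there is a $\psi\in J_{0,N}\wh$ with integral coefficients such that:
\begin{enumerate}
\item $\Borch(\psi)\in M_k(K(N))$ is holomorphic with trivial character;
\item its leading Fourier--Jacobi coefficient is $\phi$;
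\item the Humbert surfaces in its divisor have discriminant at most $CN$.
\end{enumerate}
Moreover, $\Borch(\psi)$ may be chosen symmetric or antisymmetric.
\end{thm}

\begin{proof}
We choose constants $M,K,y,X,C$ in this order, all depending only on $\varepsilon$. Note that $\varepsilon\le1/24$, since $\ord(\phi;0)\le\|f\|/24$.

\emph{A nonnegative weight.} Let $f'$ agree with $f$ except that $f'(0)=f(0)-12\varepsilon\|f\|$. Then $\|f'\|\le2\|f\|$, and the right side of \eqref{ordf} for $f'$ is at least $\varepsilon\|f\|/2$. Let $M$ be the product of the primes up to $\lceil1/\varepsilon\rceil$, and let $K\ge\lceil1/\varepsilon\rceil$. Since $\sum_{m\nmid M^K}m^{-2}\le\varepsilon$, we have
\[
h(x)=\sum_{m\mid M^K}m^{-2}\sum_{d\in\Z}f'(d)e(mdx)\ge0 .
\]
Identify a class with its indicator function, and define
\[
V'=\sum_{b\in\cB}\ \sum_{m\mid(\den b)^K}m^{-2}\sum_{d\in\Z}f'(d)[md,b],\qquad V=V'+12\varepsilon\|f\|\,[0,0].
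\]
For large $C$, the function $V$ is even and supported on $\delta<1$. Its value on the visible class $(0,d)$ is $f(d)$, since only $b=0$ contributes there.

\emph{$V$ is effective.} A class with $\delta>0$ has a multiple in the support of $V$ only if $4N\delta=s^2$ for some $s\in\N$. Consider the contribution to its multiplicity of the terms with $d>0$. The terms with $d<0$ are treated in the same way, with $-s$ for $s$.

We have $\lambda\iota=[md,b]$ exactly when $md=\lambda s$ and $b=\lambda b_0$, where $b_0=(r-s)/2N$. The $\lambda$ with $\lambda b_0\in\cB$ are the multiples of some $\lambda_0$. Put $s_0=\lambda_0s$, $e_0=\den(\lambda_0b_0)$ and $E=\gcd(e_0^K,s_0)$. As $e_0$ is squarefree, $m$ divides $\den(\lambda\lambda_0b_0)^K$ exactly when $m\mid e_0^K$ and $(m,\lambda)=1$. So the contribution is
\[
\sum_{m\mid E}\frac1{m^2}\sum_{(\lambda,m)=1}f\Bigl(\frac{\lambda s_0}m\Bigr)
=\sum_{m\mid E}\frac1{m^2}\sum_{\ell\mid m}\mu(\ell)\,\nu\Bigl(\frac{\ell s_0}m\Bigr)
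=\sum_{j\mid E}\frac{\nu(s_0/j)}{j^2}\prod_{p\mid E/j}\Bigl(1-\frac1{p^2}\Bigr).
\]
This is nonnegative because $\phi$ has no poles.

\emph{The real solution.} Apply Lemma~\ref{sieve} to each term of $h(r/2N)$. For fixed $b$ with denominator $e_b$, we have the identity of formal sums
\[
\sum_{\ell\mid M/e_b}\ \sum_{m\mid M^K}\frac{\mu(\ell)}{(\ell m)^2}[\ell m]
=\sum_{\ell\mid M/e_b}\ \sum_{m\mid e_b^K}\frac{\mu(\ell)}{(\ell^{K+1}m)^2}[\ell^{K+1}m].
\]
The terms with $\ell=1$ on the right give $V'$, and the others have total weight $O_M(4^{-K})$. Hence, if $C\ge M^{2K+4}$,
\[
\bigl|\cL_y(w_Mh(r/2N))+\langle V',g\rangle\bigr|\ll_M\Bigl(4^{-K}+y^{10}+\frac{M^{2K}}{Cy}\Bigr)\|f\|\,\|g\| .
\]
Choose $K$, $y$ and $C$ so that the left side is at most $\varepsilon\|f\|\|g\|/X_1$. Fix an integer $X\ge\max(1/y,X_0+1,X_1,3)$, and allow $C$ to be enlarged in terms of $X$.

Let $g\in\cC(X)$. Then $\cL_y(w_Mh)\ge0$, so Proposition~\ref{control} gives
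\[
\langle V,g\rangle\le\varepsilon\|f\|\|g\|/X_1+12\varepsilon\|f\|\,a(0,0)\le-\varepsilon\|f\|\|g\|/X_1 .
\]
Let $\mathbf 1$ be the indicator function of the hidden classes with $\delta<X$. By Lemma~\ref{mass} and the bound $\|f\|\ge N^{0.995}$,
\[
\langle V+N^{0.251}\mathbf 1,g\rangle\le0\qquad\text{for all }g\in\cC(X).
\]
By Farkas' lemma, there is a function $U$, supported on the hidden classes with $\delta<X$ and at least $N^{0.251}$ on each of them, such that $V+U$ is orthogonal to $\cM$. We may symmetrize $U$ in $r$. Theorem~\ref{obs} then gives $\psi_\R\in\cW$ with singular part $V+U$.

\emph{The integral solution.} By Corollary~\ref{start} there is a $\psi_1\in\cW(\Z)$ with $q^0$-term $\sum f(d)\zeta^d$. Then $\psi_\R-\psi_1\in\cW_0$. Proposition~\ref{round} gives
\begin{equation}\label{coset}
\psi\in\psi_1+2\cW_0(\Z)
\end{equation}
whose singular coefficients differ from those of $\psi_\R$ by less than $N^{0.251}$. The two forms agree on the visible classes and vanish for $\delta\ge X$. So the singular part of $\psi$ is $V$ plus a nonnegative function, and is therefore effective. Theorem~\ref{GNthm} now gives (1) and (2), and the discriminants in (3) are less than $4NX$. The last assertion is proved in \S7.
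\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
By \eqref{fbound} we have $\|f\|\le6(2L+1)k$, and also $N\le t\le L^2\|f\|$. So Theorem~\ref{main} applies for large $N$, with $\varepsilon/(12L+6)$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{density}]
The blocks in question are the points of the lattice $\{f\in\Z^{L+1}:v,t\in\Z\}$ that lie in the closed convex cone defined by $\nu\ge0$ and $\ord\ge0$. The slice $k=1$ of this cone is compact by \eqref{fbound}, and has nonempty interior. On a compact subset of that interior, $t$ and $\min_x\ord$ have positive lower bounds. So Theorem~\ref{intro}, with $N=t$, applies to all but finitely many lattice points in the cone over such a subset. These subsets exhaust the volume of the slice.
\end{proof}

\section{Symmetry and antisymmetry}

By \eqref{coset}, the parity of $D_0$ is the same for $\psi$ as for $\psi_1$. To finish the proof of Theorem~\ref{main}, it suffices to find an element of $\cW_0(\Z)$ with odd $D_0$, which may then be added to $\psi_1$.

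Let $\Gamma$ be the sum of two Leech lattices and put $\psi_2=\Theta_{\Gamma,\bd}/\Delta^2$. Its $q^0$-term is supported on $d^2\le8N$. At $z=0$ that term equals $24^2+2\cdot196884$, which is divisible by $24$. So Theorem~\ref{GNthm} shows that Corollary~\ref{start} applies to it. The form constructed in that corollary is a weak form plus a multiple of $\psi_\Lambda$. Subtracting it from $\psi_2$ leaves
\[
q^{-2}+mq^{-1}+O(q)\in\cW_0(\Z)
\]
for some $m\in\Z$. This form has $v=t=0$, so $D_1=3+m=0$. Hence $D_0=2+m=-1$, as required.

\section{What happens for noncuspidal theta blocks?}

\begin{lm}\label{cusp}
Let $\phi$, of index $t>0$, be the leading Fourier--Jacobi coefficient of a form in $M_k(K(N))$. If $\ord(\phi;\alpha/\beta)=0$ with $(\alpha,\beta)=1$ and $\beta>1$, then $(\beta,N)>1$.
\end{lm}

\begin{proof}
The form has a nonzero Fourier coefficient at the binary quadratic form $t\beta^{-2}(\beta x_2-\alpha x_1)^2$. If $(\beta,N)=1$, this is equivalent under $\Gamma^0(N)$ to $t\beta^{-2}x_2^2$. So there is a nonzero Fourier--Jacobi coefficient of index $t/\beta^2<t$, a contradiction.
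\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
The ratio $\ord(\phi^j;x)/jk$ does not depend on $j$, so Theorem~\ref{intro} shows that (1) implies (2). Clearly (2) implies (3). Assume (3). Then $\phi$ is a holomorphic Jacobi form, and $\ord(\phi;0)=(k+\nu(1))/12>0$. If $\phi$ is not a cusp form, its support contains a pair with $n+rx+tx^2=t(x-\alpha/\beta)^2$ and $(\alpha,\beta)=1$. Here $\beta>1$ and $\beta^2\mid t$. Lemma~\ref{cusp}, applied to the power of $\phi$, contradicts $(N,t)=1$.
\end{proof}

\begin{prop}\label{window}
Let $d_1,\dots,d_\ell\in\N$ be odd, with $8\mid\ell$. If $\phi=\prod\vartheta_{d_i}$ leads a holomorphic Borcherds product of level $N$, then
\[
2\max_id_i<N\le\frac{3072}\ell\sum_id_i^2 .
\]
\end{prop}

\begin{proof}
Near $x=1/2$ we have $\ord(\phi;x)=t(x-1/2)^2$. So $N$ is even, by Lemma~\ref{cusp}. Write the product as $\Borch(\psi)$. Put $c_0=c(0,0)=\ell$, and put $c_1=c(N/4,N)$ if $4\mid N$ and $c_1=0$ otherwise.

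\emph{The support of $\psi$.} By Theorem~\ref{GNthm}, $\phi^m\cdot(\psi|V_m)$ is a polynomial in the Fourier--Jacobi coefficients of the product. Hence $\ord(\psi|V_m;x)\ge-mt(x-1/2)^2$ near $1/2$. M\"obius inversion in the formula for $V_m$ gives the following: if $m\in\N$ and $c(nm,r)\ne0$, then $n+rx+Nmx^2$ is positive at $1/2$ or has a double root there. The triple $(n,r,m)=(0,-d_i,1)$ gives $N>2d_i$.

Suppose that $c(n_0,r)\ne0$ with $n_0<0$, and that $2u\mid n_0-ru$ for some $u\in\N$. Then the triple $((n_0-ru+Nu^2)/2u,\ r-2Nu,\ 2u)$ has the same coefficient, and its polynomial takes the negative value $n_0/2u$ at $1/2$. This is impossible. Taking $u=|n_0|$ shows that $r$ is even, and then $u=1$ shows that $n_0$ is odd.

\emph{A residue.} The function $\psi(\tau,1/2)$ is modular for $\Gamma_0(2)$. Its expansion at the cusp $0$ is
\[
\sum c(n,r)q^{n+r/2+N/4}=c_1+O(q^{1/2}).
\]
Multiply it by $2E_2(2\tau)-E_2(\tau)$ and apply the residue theorem. Using the parities just found, we get $\sum_d(-1)^dc(0,d)+24D_1=c_1$. The first sum is $-c_0$, and $24v=3c_0$. So Theorem~\ref{GNthm} gives
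\begin{equation}\label{res}
24t/N=2c_0-c_1 .
\end{equation}
It remains to prove that $2c_0-c_1\ge c_0/256$. We may assume that $4\mid N$.

\emph{Eisenstein series.} Let $Z_p(Q)=\sum_{i\ge0}p^{-2i}\#\{u\bmod p^i:p^i\mid Q(u)\}$, so that $1\le Z_p\le p/(p-1)$. The Eisenstein series in $\cM$ with constant term supported at $r=0$ and $a(0,0)=1$ has $a(\iota)=-32N^{-1/2}\delta^{3/2}\prod_pZ_p(Q)$ for $\delta>0$ \cite{BK}. Pair $\psi$ with this series. Pair it also with the form whose components are zero for odd $r$, and for even $r$ are the components at $r/2$ of the Eisenstein series of level $N/4$. Theorem~\ref{obs} gives
\begin{align*}
c_0&=32N^{-1/2}\sum_\iota c(\iota)\delta^{3/2}\prod_pZ_p(Q),\\
c_0+c_1&=64N^{-1/2}\sum_{r\text{ even}}c(\iota)\delta^{3/2}\prod_pZ_p(Q(u/2)).
\end{align*}
The odd Euler factors of $Q(u)$ and $Q(u/2)$ agree. Also $2Z_2(Q(u/2))=Z_2(Q)+Z_2(\tilde Q)$, where $\tilde Q(u)=Q(u+1/2)$. Thus $2c_0-c_1$ is given by the formula for $c_0$ with $Z_2$ replaced by
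\[
Y=\begin{cases}3Z_2(Q)=4&\text{if $r$ is odd},\\ 2Z_2(Q)-Z_2(\tilde Q)&\text{if $r$ is even}.\end{cases}
\]

Substitute $c(\iota)=\sum_\lambda\mu(\lambda)\mult(\lambda\iota)$. Each local factor $H$ at $p$ is unchanged when $\iota$ is multiplied by an integer prime to $p$. By the Chinese remainder theorem, both formulas therefore remain true with $\mult$ in place of $c$, provided that each $H$ is replaced by
\[
H^\flat(\iota)=H(\iota)-p^{-3}\sum_{p\iota'=\iota}H(\iota').
\]
The last sum has at most $p$ terms. So $Z_p^\flat>0$ for odd $p$, and $Z_2^\flat\le2$. Since $\mult\ge0$, it suffices to show that $Y^\flat\ge1/128$.

If $\iota=2\iota'$ for some $\iota'$, we may take $4\mid n$ and $2\mid r$. Then $Z_2(Q)\ge13/8$ and $Y\ge5/4$. As $Y\le4$ everywhere, we get $Y^\flat\ge1/4$. In all other cases $Y^\flat=Y$, and the case of odd $r$ is clear. If $r$ and $n$ are even, then $Z_2(Q)\ge3/2$ and $Y\ge1$. If $r$ is even and $n$ is odd, then $Z_2(Q)=1$. The identity
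\[
8n=3\tilde Q(-1)+6\tilde Q(0)-\tilde Q(1)
\]
shows that $\tilde Q$ does not vanish identically mod $16$. Hence $Z_2(\tilde Q)\le2-1/128$ and $Y\ge1/128$. The upper bound for $N$ now follows from \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $d=3073$ and $\phi=\vartheta_1^{\ell-1}\vartheta_d$, with $8\mid\ell$ and $\ell\ge d^2$. This is a holomorphic Jacobi form. Proposition~\ref{window}, applied to any power of $\phi$, would give $6146<N<6144$.
\end{proof}

Some noncuspidal blocks do lead holomorphic products; $\vartheta_1^8$ does so at level four \cite{GPY}. We have not determined which ones do. Nor do we know whether, for fixed $L$, the exceptions to Corollary~\ref{density} include infinitely many cusp forms.

\end{document}
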